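\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\textbf{Countability of Fourier--Mukai partners of tame stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic. We prove that
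only countably many smooth proper tame stacks over $k$ have a given derived
category. No condition is imposed on the canonical bundle or on the generic
stabilizer, and stabilizers may be non-reduced. We deduce that being defined
over an algebraically closed subfield of $k$ is a derived invariant of such
stacks. The proof reduces to equivalences of abelian categories, recovers the
underlying orbifold, and controls the remaining gerbe by a rigidity property
of Brauer classes. We also show that countability fails for singular tame stacks.
\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth projective variety may share its bounded derived category with other
varieties, which are called its Fourier--Mukai partners. Kawamata conjectured
that they are finite in number, and Lesieutre \cite{les} gave a counterexample.
They are nevertheless countable. Anel and To\"en \cite{at} proved this over
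$\mathbb{C}$. Their result was extended to smooth proper schemes over any
algebraically closed field in \cite[Tag 0G11]{sp}, and to a relative setting
by Kurama \cite{kur}.

Many derived equivalences, such as those of the McKay correspondence, involve
stacks. A natural class to consider is that of smooth proper \emph{tame} stacks
in the sense of \cite{aov}. In characteristic zero these are the smooth proper
Deligne--Mumford stacks. In characteristic $p$ stabilizers such as $\mu_{p}$
are allowed. Orlov's representability theorem has been extended to orbifolds by
Kawamata \cite{kaw} and to this whole class by Peng \cite{peng}. Ito and
Olander \cite{io} have proved a reconstruction theorem for tame stacks with
trivial generic stabilizer and nowhere torsion canonical bundle. To our
knowledge the following question has not been answered.

\begin{ques}\label{q}
Are there only countably many smooth proper tame stacks with a given derived
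category?
\end{ques}

The argument for varieties rests on the fact that a small deformation of the
kernel of the identity is a line bundle on the graph of an isomorphism. This is
false for stacks. If the generic stabilizer is non-trivial, the derived category
is a product, and the factors can be moved independently of each other. In
characteristic $p$ there is also a continuous supply of stacks to exclude: a
supersingular K3 surface carries a family of $\mu_{p}$-gerbes parametrized by
the additive group \cite{art}. We show that the answer to \ref{q} is still
positive.

\begin{thm}{(Cor. \ref{c1})}\label{ti}
Let $k$ be an algebraically closed field and $D$ a $k$-linear triangulated
category. Up to isomorphism, there are at most countably many smooth proper tame
stacks $\Y$ over $k$ with a $k$-linear triangulated equivalence
$D^{b}_{coh}(\Y)\simeq D$.
\end{thm}

Smoothness cannot be dropped, even in dimension one (see \S 7). The theorem has
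the following consequence, which applies for instance to
$k_{0}=\overline{\mathbb{Q}}$ and $k_{0}=\overline{\mathbb{F}}_{p}$.

\begin{thm}{(Cor. \ref{c2})}\label{ti2}
Let $k_{0}\subset k$ be algebraically closed fields, and let $\X$ and $\Y$ be
derived equivalent smooth proper tame stacks over $k$. If $\X$ is defined over
$k_{0}$, then so is $\Y$.
\end{thm}

Let us describe the proof. A smooth proper connected tame stack sits in a tower
of gerbes
$$\Y\longrightarrow\W\longrightarrow\Z,$$
where $\Z$ has trivial generic stabilizer, the second gerbe is \'etale, and the
first is banded by an infinitesimal group (\S 1). By spreading out and deforming
the identity kernel, as in \cite{at,sp}, we reduce to counting the stacks $\Y$
whose \emph{abelian} category $\Coh(\Y)$ is given, together with some extra data
(Prop. \ref{p1}). These data determine $\Z$ (Prop. \ref{p2}), and $\Z$ leaves
countably many choices for $\W$ (Prop. \ref{p3}).

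The main point is the infinitesimal gerbe. Up to a countable ambiguity it is
determined by Brauer classes over a function field (Prop. \ref{p4}). The
category $\Coh(\Y)$ remembers these classes only up to field isomorphisms, which
vary in families. We show that a one-parameter family of Brauer classes obtained
in this way extends, after a finite base change, to a complete curve. Here we use
the valuative criterion of Bresciani and Vistoli \cite{bv}. The family is then
constant, because the Jacobian is divisible and the Brauer group is torsion
(Prop. \ref{p5}).

\bigskip

\textbf{Conventions and notation:} The field $k$ is algebraically closed, of
characteristic $p\geq 0$. When $p=0$ the condition ``prime to $p$'' is empty.
Finite sets are countable. A tame stack is an algebraic stack of finite type over
the base, with finite diagonal and linearly reductive stabilizers. We write
$D(\X)=D^{b}_{coh}(\X)$ and $\OO_{\Delta}=\Delta_{*}\OO_{\X}$. The functor with
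kernel $E$ is $\Phi_{E}$, and convolution of kernels is denoted by $\circ$. Two
smooth proper tame stacks $\X$ and $\Y$ are \emph{partners} if there are kernels
$P\in D(\X\times\Y)$ and $Q\in D(\Y\times\X)$ with $Q\circ P\simeq\OO_{\Delta}$
and $P\circ Q\simeq\OO_{\Delta}$. Cohomology of group schemes is fppf cohomology.
We use the usual limit arguments for finitely presented objects. In particular,
over a countable field there are only countably many stacks of finite type,
morphisms between them and coherent sheaves on them, up to isomorphism.

\section{Tame stacks and their generic stabilizers}

We recall the facts on tame stacks that we need, and refer to
\cite[\S\S 2, 3]{aov} for details.

A finite linearly reductive group scheme over $k$ has the form
$G=G^{0}\rtimes H$. Here $H$ is a finite group of order prime to $p$, and $G^{0}$
is a product of groups $\mu_{p^{a}}$ (trivial if $p=0$). Let $\pi:\Y\to Y$ be the
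coarse space of a tame stack. The functor $\pi_{*}$ is exact on quasi-coherent
sheaves. Hence it satisfies the projection formula
$\pi_{*}(\pi^{*}A\otimes B)\simeq A\otimes\pi_{*}B$ for all quasi-coherent $A$ and
$B$. It commutes with base change and preserves flatness over the base.

Let $\Y$ be smooth, proper, connected and tame over $k$, and let $y\in Y(k)$ have
stabilizer $G$. There is an affine \'etale neighbourhood $Y'$ of $y$ such that
$$\Y\times_{Y}Y'\simeq[U/G],$$
where $U$ is finite over $Y'$ and the unique point $u\in U$ above $y$ is fixed by
$G$ (see \cite[Thm. 3.2]{aov} and \cite[Thm. 4.12]{ahr}). We call this a
\emph{chart at $y$}.

\begin{lem}\label{l1}
After shrinking $Y'$, the scheme $U$ is smooth and connected. If $N\subset G$ is
then the kernel of the action, $G/N$ acts freely on a dense open subset of $U$.
\end{lem}

\textit{Proof:} Let $n=\dim\Y$. The residual gerbe $BG$ is smooth of dimension
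$0$, so its conormal sheaf in $\Y$ has rank $n$. The pull-back of this sheaf by the
flat map $U\to\Y$ is $\mathfrak{m}_{u}/\mathfrak{m}_{u}^{2}$. As $U$ has dimension
$n$ at $u$, it is smooth there. This gives the first assertion.

For the second we may assume $N=1$. The domain $\OO(U)$ is graded by the character
group of $G^{0}$, and every degree occurs. After inverting a non-zero element of
each degree, the action of $G^{0}$ becomes free. Moreover a general point of $U$ is
fixed by no non-trivial element of $G(k)$. Its stabilizer is therefore trivial.
\hfill $\Box$ \\

Let $\mathcal{N}$ be the schematic closure, in the inertia stack of $\Y$, of the
inertia over the generic point of $Y$. By the lemma it is given in each chart by
$N\times U$. So $\mathcal{N}$ and its fibrewise identity component
$\mathcal{N}^{0}$ are finite flat subgroups of the inertia, and we may rigidify
along them \cite[Thm. A.1]{aov}.

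\begin{df}\label{d1}
We denote by $\W(\Y)$ and $\Z(\Y)$ the rigidifications of $\Y$ along
$\mathcal{N}^{0}$ and $\mathcal{N}$. The stack $\Z(\Y)$ is the \emph{underlying
orbifold} of $\Y$.
\end{df}

These stacks have charts $[U/(G/N^{0})]$ and $[U/(G/N)]$. They are smooth, proper
and tame, with coarse space $Y$, and $\Z(\Y)\to Y$ is an isomorphism over a dense
open subset. The map $\W(\Y)\to\Z(\Y)$ is a gerbe whose fibres are classifying
stacks of a finite group of order prime to $p$. As $\mathcal{N}^{0}$ is commutative,
it descends to an infinitesimal group $\Lambda$ of multiplicative type on $\W(\Y)$.
Thus $\Y$ is determined by $\W(\Y)$, by $\Lambda$, and by a class
$$\beta(\Y)\in H^{2}(\W(\Y),\Lambda).$$

\section{Deforming the identity kernel}

For $y\in Y(k)$ let $\mathbf{1}_{y}\in\Coh(\Y)$ be the structure sheaf of the
residual gerbe at $y$. These sheaves are exactly the simple quotients of
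$\OO_{\Y}$.

\begin{df}\label{d2}
Let $\Y_{0}$ and $\Y$ be smooth proper connected tame stacks over $k$, with coarse
spaces $Y_{0}$ and $Y$. A $k$-linear equivalence $\Phi:\Coh(\Y_{0})\to\Coh(\Y)$ is
\emph{normalized} if it satisfies the following conditions.
\begin{enumerate}
\item It preserves ranks, and $\Phi(\OO_{\Y_{0}})\simeq\OO_{\Y}$.
\item There is an isomorphism $g:Y_{0}\to Y$ such that
$\Phi(\mathbf{1}_{y})\simeq\mathbf{1}_{g(y)}$ for all $y\in Y_{0}(k)$.
\end{enumerate}
\end{df}

\begin{prop}\label{p1}
Let $\X$ be a smooth proper tame stack over $k$, defined over an algebraically
closed subfield $k_{0}$. Let $\Y$ be a connected component of a partner of $\X$.
Then there are a stack $\Y_{0}$ defined over $k_{0}$ and a normalized equivalence
$\Coh(\Y_{0})\to\Coh(\Y)$.
\end{prop}

\textit{Proof:} Write $\X=\X_{0}\otimes_{k_{0}}k$. We spread out the partner, the
two kernels and the two isomorphisms. This gives a smooth connected affine
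$k_{0}$-scheme $S$, a smooth proper tame stack $\FY\to S$, and mutually inverse
perfect relative kernels $P$ and $Q$ between $\X_{0}\times S$ and $\FY$. The given
partner is the fibre at a point $\xi\in S(k)$ lying over the generic point of $S$.
We may assume that the connected components of $\FY$ have geometrically connected
fibres. Convolution commutes with restriction to fibres, since the projections
involved are flat and of finite cohomological dimension \cite[Cor. 4.13]{hr}.

Choose $s\in S(k_{0})$ and put
$$E=P\circ Q_{s}\in D(\FY_{s}\times\FY).$$
Then $E_{s}\simeq\OO_{\Delta}$, and $E_{\xi}$ defines an equivalence. We shall
replace $S$ several times by an open neighbourhood of $s$. Such a neighbourhood
always contains $\xi$. By properness, an open condition which holds along the fibre
over $s$ holds everywhere after this replacement. For example, we may assume that
$E$ vanishes on the product of a component of $\FY_{s}$ with any component of $\FY$
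not containing it. So we may restrict to one component, and suppose from now on that
$\FY_{\xi}=\Y$. Put $\Y_{0}=\FY_{s}\otimes_{k_{0}}k$, and let $T$ be the coarse
space of $\FY$.

The sheaf $\OO_{\Delta}$ is flat over the first factor. By the local criterion of
flatness and the openness of the flat locus, we may assume that $E$ is a coherent
sheaf, flat over $\FY_{s}\times S$. The image of its support in $T_{s}\times T$ is
proper over $T$, with finite fibres over the points of $T_{s}$. So we may assume
that it is finite over $T$. Since push-forward to a coarse space is exact,
$\Phi_{E_{\xi}}$ sends sheaves to sheaves. It therefore induces an equivalence
$$\Phi:\Coh(\Y_{0})\longrightarrow\Coh(\Y).$$

The perfect complex $\Phi_{E}(\OO)$ on $\FY$ restricts to $\OO$ on $\FY_{s}$, so we
may assume that it is a line bundle. Twisting $E$ by its inverse does not change
$E_{s}$, and gives $\Phi(\OO)\simeq\OO$. For $V\in\Coh(\Y_{0})$, the transform of $V$
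by $E\otimes_{k_{0}}k$ is a perfect complex on the connected stack
$\FY\otimes_{k_{0}}k$. Its restrictions over the $k$-points $s$ and $\xi$ are $V$
and $\Phi(V)$. These two sheaves thus have the same rank, which proves the first
condition.

Let $\overline{E}$ be the push-forward of $E$ to $T_{s}\times T$. It is flat over
$S$, and $\overline{E}_{s}$ is the structure sheaf of the diagonal of $T_{s}$. By
Nakayama's lemma we may assume that $\overline{E}$ is locally cyclic. It is then a
line bundle on a closed subspace $\Gamma$, flat over $S$, whose fibre at $s$ is the
diagonal. The projections $\Gamma\to T_{s}\times S$ and $\Gamma\to T$ are morphisms
of proper flat $S$-spaces and are isomorphisms over $s$. So we may assume that they
are isomorphisms. Then $\Gamma_{\xi}$ is the graph of an isomorphism $g:Y_{0}\to Y$.

Let $y\in Y_{0}(k)$, and let $\pi_{0}$ and $\pi$ be the maps to the coarse spaces.
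As $\Phi(\mathbf{1}_{y})$ is a simple quotient of $\OO_{\Y}$, it is
$\mathbf{1}_{y'}$ for some $y'$. By the projection formula, the sheaf
$$\pi_{*}\Phi(\pi_{0}^{*}k(y))\simeq
pr_{2*}(pr_{1}^{*}k(y)\otimes\overline{E}_{\xi})$$
is supported at $g(y)$. It surjects onto $\pi_{*}\Phi(\mathbf{1}_{y})=k(y')$.
Hence $y'=g(y)$.
\hfill $\Box$

\section{A Torelli statement for the underlying orbifold}

We now recover $\Z(\Y)$ from its coarse space and its ramification in codimension
one. For Deligne--Mumford stacks this description of orbifolds is due to
Geraschenko and Satriano \cite{gs}. We give an argument which allows non-reduced
stabilizers.

\begin{prop}\label{p2}
If there is a normalized equivalence $\Coh(\Y_{0})\to\Coh(\Y)$, then
$\Z(\Y_{0})\simeq\Z(\Y)$.
\end{prop}

\textit{Proof:} For $y\in Y(k)$, consider the quotients of $\OO_{\Y}$ of finite
length whose only simple quotient is $\mathbf{1}_{y}$. Let $c(y)$ be the number of
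isomorphism classes of their composition factors. By definition \ref{d2}, the
isomorphism $g$ identifies the functions $c$ of $\Y_{0}$ and of $\Y$. In a chart at
$y$, the number $c(y)$ counts the irreducible representations of $G$ which occur in
some $\OO(U)/\mathfrak{m}_{u}^{n}$. In particular $\Y$ and $\Z=\Z(\Y)$ have the same
function $c$.

\begin{lem}\label{l2}
Outside a closed subset of codimension at least $2$, the space $Y$ is smooth, the
locus $\{c>1\}$ is a smooth divisor on which $c$ is locally constant, and $\Z$ is the
root stack of order $c$ along this divisor.
\end{lem}

\textit{Proof of lemma \ref{l2}:} The map $\Z\to Y$ is an isomorphism, and $c=1$,
where the stabilizers are trivial. It suffices to examine a general point $y$ of a
reduced irreducible divisor $\mathcal{D}\subset\Z$ in the complement. We may suppose
that near $y$ the stack $\mathcal{D}$ is smooth and has flat inertia.

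Take a chart $[U/G]$ of $\Z$ at $y$, and let $D\subset U$ be the inverse image of
$\mathcal{D}$. It is smooth at $u$, by the proof of lemma \ref{l1}. Its stabilizer
group scheme is a closed subgroup of $G\times D$, flat over $D$, with fibre $G$ at
$u$. Hence $G$ acts trivially on $D$ near $u$. By linear reductivity we can write
$$\widehat{\OO}_{U,u}=k[[z,x_{2},\dots,x_{n}]],$$
where the $x_{i}$ are invariant and $z$ is a semi-invariant equation of $D$. Since
$G$ acts faithfully, the character of $z$ identifies $G$ with some $\mu_{r}$. Then
$c(y)=r$ and $\widehat{\OO}_{Y,y}=k[[z^{r},x_{2},\dots,x_{n}]]$. Thus $Y$ and the
image of $\mathcal{D}$ are smooth at $y$, and this image pulls back to
$r\mathcal{D}$. The resulting map from $\Z$ to the $r$-th root stack is an
isomorphism after completion at $y$, and so near $y$.
\hfill $\Box$

\begin{lem}\label{l3}
Let $\Z$ and $\Z'$ be smooth tame stacks over $k$ with the same coarse space $Y$.
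Let $Y^{\circ}\subset Y$ be open, with complement of codimension at least $2$. Then
every isomorphism between $\Z$ and $\Z'$ over $Y^{\circ}$ extends to an isomorphism
over $Y$.
\end{lem}

\textit{Proof of lemma \ref{l3}:} Let $A\to\Z$ be smooth, with $A$ a scheme, and let
$A^{\circ}$ be the inverse image of $Y^{\circ}$. We claim that restriction is an
equivalence from $Y$-morphisms $A\to\Z'$ to $Y$-morphisms $A^{\circ}\to\Z'$. It is
fully faithful, because $A$ is normal and $\Z'$ has affine diagonal. Essential
surjectivity is then a local question, and we may assume that $\Z'=[U/G]$ with $U$
affine.

A morphism $A^{\circ}\to[U/G]$ consists of a $G$-torsor $P^{\circ}$ and an
equivariant map $P^{\circ}\to U$. The \'etale cover $P^{\circ}/G^{0}$ extends to a
finite \'etale cover $A'$ of $A$, by Zariski--Nagata purity. The $G^{0}$-torsor
$P^{\circ}\to P^{\circ}/G^{0}$ is given by line bundles with trivializations of some
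of their powers, and these extend to the regular scheme $A'$. So $P^{\circ}$ extends
to a finite locally free $A$-scheme $P$. Sections of vector bundles extend uniquely
from $A^{\circ}$ to $A$. Hence the action of $G$, the isomorphism
$G\times P\simeq P\times_{A}P$ and the equivariant map to $U$ all extend. This proves
the claim.

By descent, the given isomorphism extends to a morphism $\Z\to\Z'$, and so does its
inverse. The two composites are isomorphic to the identities, by the same full
faithfulness.
\hfill $\Box$ \\

Identify $Y_{0}$ with $Y$ by $g$. By lemma \ref{l2} the two orbifolds are isomorphic
over $Y$ outside codimension $2$, and lemma \ref{l3} finishes the proof.
\hfill $\Box$

\section{Gerbes over a fixed orbifold}

\begin{prop}\label{p3}
Let $\Z$ be a smooth proper connected tame stack over $k$.
\begin{enumerate}
\item The stack $\Z$ has countably many finite \'etale covers, up to isomorphism.
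\item The stacks $\Y$ with $\Z(\Y)\simeq\Z$ give countably many isomorphism classes
of pairs $(\W(\Y),\Lambda)$.
\end{enumerate}
\end{prop}

\textit{Proof:} There is a finite surjective map $T\to\Z$ from a scheme
\cite[Thm. 2.7]{ehkv}, and $T$ is proper. It has countably many finite \'etale covers
\cite[X, Thm. 2.9]{sga}. A cover of $\Z$ is determined by its pull-back to $T$ and a
descent datum \cite[IX]{sga}. For each cover of $T$ there are finitely many descent
data, because $T\times_{\Z}T$ is noetherian. This proves the first assertion.

The gerbe $\W(\Y)\to\Z$ is locally the classifying stack of a finite group $H$ of
order prime to $p$. Its band is given by an $Out(H)$-torsor, so there are countably
many bands. The gerbes with a given band, if any exist, form a torsor under
$H^{2}(\Z,C)$, where $C$ is the centre of the band \cite[IV, 3.3.3]{gir}. As $C$ is a
finite local system of order prime to $p$, this group is finite. Indeed, the
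finiteness theorem for \'etale cohomology applies to each term of the simplicial
space of a smooth atlas. So there are countably many $\W(\Y)$. Finally $\Lambda$ is
determined by its character group, which is finite \'etale over $\W(\Y)$, and we apply
the first assertion to $\W(\Y)$.
\hfill $\Box$ \\

Suppose now that $p>0$, and fix such a pair $(\W,\Lambda)$. Let $L$ be the function
field of the coarse space. Choose a connected finite \'etale Galois cover
$\W'\to\W$ over which $\Lambda\simeq\prod_{j=1}^{m}\mu_{q_{j}}$, and let
$\chi_{j}:\Lambda|_{\W'}\to\Gm$ be the $j$-th projection.

\begin{prop}\label{p4}
Let $F/L$ be a finite separable extension, and let $w:\Spec F\to\W'$ be a point lying
over $\Spec L$. Then the homomorphism
$$H^{2}(\W,\Lambda)\longrightarrow\Br(F)^{m},\qquad
\beta\longmapsto(\chi_{j}(w^{*}\beta))_{j}$$
has countable kernel.
\end{prop}

\textit{Proof:} Let $\mathcal{C}$ be the class of abelian groups on which
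multiplication by each $n\geq1$ has countable kernel and cokernel. It contains the
countable groups, the group $k^{*}$, and the $k$-points of any abelian variety. If
two terms of a short exact sequence lie in $\mathcal{C}$, so does the third, by the
snake lemma. Suppose that a finite group $\Gamma$ acts on $A\in\mathcal{C}$. The long
exact sequences show that $H^{i}(\Gamma,A)\in\mathcal{C}$ for all $i$. For $i\geq1$
this group is killed by $|\Gamma|$, so it is countable.

The generic fibre of $\W'$ is \'etale over $\Spec L$, and $w$ is a finite \'etale
cover of it. Enlarging $F$ only enlarges the kernel, so we may assume that this cover
is Galois, with group $\Gamma$. Then a dense open substack of $\W'$ has the form
$\W^{\circ}=[U/\Gamma]$, where $U$ is a smooth affine variety with function field $F$.

The group $\OO(U)^{*}/k^{*}$ is finitely generated. The group $\Pic(U)$ is the
quotient, by a finitely generated subgroup, of the divisor class group of a normal
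projective compactification. That class group is an extension of a finitely generated
group by the points of the Picard variety \cite{lang,ln}. So $\OO(U)^{*}$ and
$\Pic(U)$ lie in $\mathcal{C}$. The Hochschild--Serre spectral sequence now shows that
$\Pic(\W^{\circ})\in\mathcal{C}$ and that $H^{2}(\W^{\circ},\Gm)\to H^{2}(U,\Gm)$ has
countable kernel.

On a regular noetherian stack, a line bundle on a dense open substack extends: take
the double dual of a coherent extension. Hence $\Pic(\W')\to\Pic(\W^{\circ})$ is
surjective. Its kernel is generated by the boundary divisors, so
$\Pic(\W')\in\mathcal{C}$. The same extension argument, for line bundles of weight one
on $\Gm$-gerbes, shows that $H^{2}(\W',\Gm)\to H^{2}(\W^{\circ},\Gm)$ and
$H^{2}(U,\Gm)\to\Br(F)$ are injective. Thus
$$H^{2}(\W',\Gm)\longrightarrow\Br(F)$$
has countable kernel.

By the Kummer sequence, $H^{2}(\W',\mu_{q})\to H^{2}(\W',\Gm)$ has the countable kernel
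$\Pic(\W')/q$, and $H^{1}(\W',\mu_{q})=\Pic(\W')[q]$ is countable. Also
$H^{0}(\W',\Lambda)=0$. The Hochschild--Serre spectral sequence of $\W'\to\W$ then
shows that $H^{2}(\W,\Lambda)\to H^{2}(\W',\Lambda)$ has countable kernel. Our
homomorphism is therefore a composite of homomorphisms with countable kernels.
\hfill $\Box$

\section{Rigidity of Brauer classes}

By a \emph{tame gerbe} over a scheme we mean a gerbe which is a tame stack over that
scheme. Over a field, its category of coherent sheaves is semisimple, with finitely
many simple objects.

\begin{df}\label{d3}
Let $\G$ be a tame gerbe over a field $F$. We denote by $B(\G)\subset\Br(F)$ the set of
classes $[\End(V)]$, where $V$ runs through the coherent sheaves on $\G$ for which
$\End(V)$ is a central simple $F$-algebra.
\end{df}

\begin{lem}\label{l4}
Let $\G$ be a tame gerbe over a discrete valuation ring $R$, and let $V$ be a coherent
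sheaf on its generic fibre. Then $\End(V)$ contains an $R$-order which is an Azumaya
algebra over a finite \'etale $R$-algebra.
\end{lem}

\textit{Proof:} Extend $V$ to an $R$-flat coherent sheaf $\mathcal{V}$ on $\G$. It is a
vector bundle, and $A=\End(\mathcal{V})$ is an order in $\End(V)$. By tameness the
formation of $A$ commutes with base change. Its geometric fibres are thus endomorphism
algebras of representations of linearly reductive groups, and so are semisimple. Hence
$A$ is a separable $R$-algebra. It follows that $A$ is Azumaya over its centre and that
the centre is \'etale over $R$ \cite[Ch. II]{di}.
\hfill $\Box$

\begin{prop}\label{p5}
Let $\Y_{0}$ be a smooth proper connected tame stack over $k$, regarded as a gerbe over
$\Z_{0}=\Z(\Y_{0})$. Let $U$ be an integral $k$-variety with function field $F$. Then
only countably many classes $a\in\Br(F)$ satisfy both of the following conditions.
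\begin{enumerate}
\item There is a tame gerbe $\G$ over $U$ with $a\in B(\G_{F})$.
\item There is a $k$-morphism $x:\Spec F\to\Z_{0}$ with $a\in B(x^{*}\Y_{0})$.
\end{enumerate}
\end{prop}

\textit{Proof:} Let $k_{0}\subset k$ be a countable algebraically closed field over which
$\Y_{0}$ and $U$ are defined. Given $a$, choose sheaves on $\G_{F}$ and on $x^{*}\Y_{0}$
which represent it. Replacing each by a direct sum of copies of itself, we may assume that
their endomorphism algebras are isomorphic. We spread out these data over $k_{0}$ and
extend scalars back to $k$. This gives an integral affine $k$-variety $S$ and the
following objects, all defined over $k_{0}$.
\begin{itemize}
\item A tame gerbe $\G$ over $U\times S$.
\item An open subset $\Omega\subset U\times S$ which surjects onto $S$, and a morphism
$x:\Omega\to\Z_{0}$.
\item An Azumaya algebra $\mathcal{A}$ on $\Omega$ which is the relative endomorphism
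algebra of a vector bundle on $\G|_{\Omega}$, and also of a vector bundle on
$x^{*}\Y_{0}$.
\end{itemize}
For $s\in S(k)$, let $a(s)\in\Br(F)$ be the class of $\mathcal{A}$ at the generic point of
$U\times\{s\}$. The given class $a$ is one of the $a(s)$. There are countably many such
families, so it is enough to prove that $a(s)$ does not depend on $s$.

Any two points of $S(k)$ lie in the image of a smooth connected affine curve $C$. We pull
the family back to $C$, and let $\overline{C}$ be its smooth completion. The fibre
$\Omega_{F}$ of $\Omega$ over the generic point of $U$ is an open subset of the curve
$\overline{C}_{F}$. It contains all the points of $C(k)$, and $a(s)$ is the class of the
fibre of $\mathcal{A}$ at the $F$-point $s$.

We claim that $\mathcal{A}|_{\Omega_{F}}$ extends to an Azumaya algebra on
$\overline{C}_{F}$ after a finite base change of $C$. It suffices to find an Azumaya order
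in its generic fibre at each of the finitely many missing points. At the points of $C_{F}$
such an order is given by lemma \ref{l4}, applied to $\G$.

Let $R$ be the local ring of $\overline{C}_{F}$ at a point of $\overline{C}\setminus C$. The
valuative criterion \cite[Thm. 3.1]{bv} says that a morphism from the generic point of
$\Spec R$ to a proper tame stack extends to the $n$-th root stack of $\Spec R$ along its
closed point, for some $n\geq1$. We apply it to $x$, and choose one $n$ which works at all
the boundary points. Take $f\in k(C)$ with a simple zero at each boundary point, and replace
$C$ by its normalization in a finite extension of $k(C)$ containing an $n$-th root of $f$.
The ramification indices at the boundary are divisible by $n$. The new local rings at the
boundary therefore map to the root stacks, and $x$ extends to them. So does the gerbe
$x^{*}\Y_{0}$, and lemma \ref{l4} again gives an Azumaya order. This proves the claim.

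We obtain a class in $\Br(\overline{C}_{F})$, killed by some integer $e\geq1$. Evaluation of
a Brauer class on the divisors of a smooth proper curve over a field vanishes on principal
divisors \cite[\S 6.4]{cts}. So we have a homomorphism
$$\Pic^{0}(\overline{C})\longrightarrow\Pic(\overline{C}_{F})\longrightarrow\Br(F),$$
which is killed by $e$ and sends $[s]-[s']$ to $a(s)-a(s')$. The group
$\Pic^{0}(\overline{C})$ is divisible, because $k$ is algebraically closed. Hence this
homomorphism is zero.
\hfill $\Box$

\section{The countability theorem}

We can now prove the main result.

\begin{thm}\label{t1}
A smooth proper tame stack over $k$ has countably many partners, up to isomorphism.
\end{thm}

\textit{Proof:} The given stack is defined over a countable algebraically closed subfield of
$k$, and each partner has finitely many connected components. By proposition \ref{p1} it
suffices to fix $\Y_{0}$ and to count the stacks $\Y$ with a normalized equivalence
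$\Coh(\Y_{0})\to\Coh(\Y)$. By proposition \ref{p2} they all have the same underlying orbifold
$\Z$. By proposition \ref{p3} we may also fix $(\W,\Lambda)$. If $p=0$ then $\Y=\W$, and we are
done.

Suppose that $p>0$. We must count the classes $\beta(\Y)$. We keep the notation $L$, $\W'$ and
$\chi_{j}$ of \S 4. Fix a separable closure $L^{s}$, a finite subextension $F_{0}/L$, and a
point $w:\Spec F_{0}\to\W'$ over $\Spec L$. For an extension $F/L$ we write $\Y_{F}$ for the
gerbe $\Y\times_{\Z}\Spec F$.

Let $V_{1},\dots,V_{t}$ be the simple objects of $\Coh(\Y_{L})$. Put $D_{i}=\End(V_{i})$, and
let $L_{i}$ be its centre. We apply lemma \ref{l4} at the codimension one points of a smooth
atlas of $\Z$. Together with Zariski--Nagata purity, it shows that the normalization of $\Z$ in
$L_{i}$ is \'etale over $\Z$. By proposition \ref{p3}, the extensions $L_{i}/L$ thus belong to a
countable set which does not depend on $\Y$. Let $F\subset L^{s}$ be generated by $F_{0}$ and the
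Galois closures of the $L_{i}$. There are countably many possibilities for $F$, so we may fix it
as well.

\begin{lem}\label{l5}
The endomorphism algebra of every simple object of $\Coh(\Y_{F})$ has centre $F$. Its class
belongs to a countable subset of $\Br(F)$ which does not depend on $\Y$.
\end{lem}

\textit{Proof of lemma \ref{l5}:} A simple object $V$ is a direct summand of some
$V_{i}\otimes_{L}F$. We have
$$\End(V_{i}\otimes_{L}F)=D_{i}\otimes_{L}F=
\prod_{\sigma:L_{i}\to F}D_{i}\otimes_{L_{i},\sigma}F,$$
where $\sigma$ runs through the $L$-embeddings. So $\End(V)$ has centre $F$, and its class is
$a=[D_{i}\otimes_{L_{i},\sigma}F]$ for some $\sigma$.

Choose, independently of $\Y$, an integral variety $U$ with function field $F$ such that
$\Spec F\to\Z$ extends to $U$. Then $a$ satisfies the first condition of proposition \ref{p5},
with $\G=\Y\times_{\Z}U$.

The category $\Coh(\Y_{L})$ is the quotient of $\Coh(\Y)$ by the sheaves of rank zero. As the
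normalized equivalence preserves ranks, it identifies $D_{i}$, as a $k$-algebra, with the
endomorphism algebra of a simple sheaf $V'$ on the generic gerbe of $\Y_{0}$. In particular it
gives a $k$-embedding of the function field $L'$ of $\Z(\Y_{0})$ into $L_{i}$. Composing with
$\sigma$, we get a $k$-morphism $x:\Spec F\to\Z(\Y_{0})$. The algebra
$D_{i}\otimes_{L_{i},\sigma}F$ is a quotient of the semisimple algebra
$$\End(x^{*}V')=D_{i}\otimes_{L'}F.$$
It is therefore the endomorphism algebra of a direct summand of $x^{*}V'$. So $a$ also satisfies
the second condition, and proposition \ref{p5} applies.
\hfill $\Box$

\begin{lem}\label{l6}
For each $j$ there is a simple object $V$ of $\Coh(\Y_{F})$ such that $\chi_{j}(w^{*}\beta(\Y))$
is, up to sign, the $p$-primary part of $[\End(V)]$ in $\Br(F)$.
\end{lem}

\textit{Proof of lemma \ref{l6}:} Write $\chi=\chi_{j}$. Consider the $\Lambda$-gerbe
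$\Y\times_{\W,w}\Spec F$, of class $w^{*}\beta(\Y)$, and its natural map $\iota$ to $\Y_{F}$.
Over an algebraic closure $\overline{F}$, this map is $B\Lambda\to BG$, where $G=\Lambda\rtimes H$
and $H$ has order prime to $p$.

Let $\rho$ be an irreducible representation of $G$ in which $\chi$ occurs, say with multiplicity
$r$. By Clifford theory, the $\chi$-eigenspace of $\rho$ is an irreducible representation of the
stabilizer of $\chi$ in $H$. So $r$ divides $|H|$ and is prime to $p$.

Choose a simple object $V$ such that $V_{\overline{F}}$ contains $\rho$. By lemma \ref{l5} the
algebra $\End(V)$ is central simple, say of degree $d$, and so
$V_{\overline{F}}\simeq\rho^{\oplus d}$. The $\chi$-eigensheaf of $\iota^{*}V$ has rank $dr$. Its
endomorphism algebra $A$ is central simple of degree $dr$, with class $\pm\chi(w^{*}\beta(\Y))$,
and it contains $\End(V)$ as a unital subalgebra. By the double centralizer theorem
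$$A\simeq\End(V)\otimes_{F}A',$$
with $A'$ central simple of degree $r$. The class $[A]$ is $p$-primary and $[A']$ has order prime
to $p$. This proves the lemma.
\hfill $\Box$ \\

By lemmas \ref{l5} and \ref{l6}, the tuples $(\chi_{j}(w^{*}\beta(\Y)))_{j}$ form a countable
subset of $\Br(F)^{m}$. By proposition \ref{p4} there are countably many classes $\beta(\Y)$, and
hence countably many stacks $\Y$.
\hfill $\Box$

\begin{cor}\label{c1}
Let $D$ be a $k$-linear triangulated category. Up to isomorphism, there are countably many smooth
proper tame stacks $\Y$ over $k$ with a $k$-linear triangulated equivalence $D(\Y)\simeq D$.
\end{cor}

\textit{Proof:} We show that derived equivalent stacks are partners. By \cite{peng}, every
$k$-linear triangulated equivalence $D(\X)\to D(\Y)$, with $\X$ and $\Y$ smooth, proper and tame,
is isomorphic to $\Phi_{P}$ for some $P\in D(\X\times\Y)$. We apply this to an equivalence and to
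its inverse. It remains to see that a kernel $E\in D(\Y\times\Y)$ with $\Phi_{E}\simeq id$ is
isomorphic to $\OO_{\Delta}$.

The functors $H^{i}\Phi_{E}$ commute with filtered colimits of quasi-coherent sheaves. So they
vanish on all quasi-coherent sheaves for $i\neq0$, and $H^{0}\Phi_{E}\simeq id$ on them. Let
$u:U\to\Y$ be smooth, with $U$ affine. The morphism $u$ is affine, and we get
$$pr_{2*}(E|_{U\times\Y})\simeq\Phi_{E}(u_{*}\OO_{U})\simeq u_{*}\OO_{U}\simeq
pr_{2*}(\OO_{\Delta}|_{U\times\Y}).$$
As $pr_{2}:U\times\Y\to\Y$ is affine, $E$ is a sheaf. By naturality these isomorphisms are
$\OO(U)$-linear and compatible with morphisms $U'\to U$ over $\Y$. They descend to an isomorphism
$E\simeq\OO_{\Delta}$.
\hfill $\Box$

\begin{cor}\label{c2}
Let $\X$ and $\Y$ be derived equivalent smooth proper tame stacks over $k$. If $\X$ is defined over
an algebraically closed subfield $k_{0}$, then so is $\Y$.
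\end{cor}

\textit{Proof:} We have just seen that $\X$ and $\Y$ are partners. Take $\FY\to S$ and $\xi$ as at
the beginning of the proof of proposition \ref{p1}, so that $\FY_{\xi}=\Y$. Let $K$ be an
algebraically closed field of uncountable transcendence degree over $k_{0}$. Choose uncountably many
embeddings $k_{0}(S)\to K$ whose images are algebraically independent over $k_{0}$. By theorem
\ref{t1} over $K$, two of the corresponding fibres of $\FY$ are isomorphic.

Spreading out this isomorphism gives a dominant morphism $T\to S\times S$ of $k_{0}$-varieties, such
that the two pull-backs of $\FY$ to $T$ are isomorphic. Its image contains a dense open subset. This
subset contains $(\xi,s)$ for some $s\in S(k_{0})$. Lifting $(\xi,s)$ to $T(k)$, we find
$\Y\simeq\FY_{s}\otimes_{k_{0}}k$.
\hfill $\Box$

\section{Remarks and complements}

We end with three remarks on the limits of the statements above.

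\begin{enumerate}

\item Corollary \ref{c1} is false for singular proper tame stacks. Suppose that $k$ is uncountable
and $p>0$. Let $C$ be an integral projective curve whose only singularity is an ordinary cusp, and
whose normalization $\widetilde{C}$ has genus at least $2$. The exact sequence
$$0\longrightarrow k\longrightarrow\Pic(C)\longrightarrow\Pic(\widetilde{C})\longrightarrow0$$
shows that $\Pic(C)/p$ contains the quotient of $k$ by a finite subgroup. It is thus an uncountable
subgroup of $H^{2}(C,\mu_{p})$. For $M\in\Pic(C)$, let $\Y_{M}$ be the gerbe of $p$-th roots of $M$.
Decomposing sheaves by weight and twisting by powers of the tautological root gives
$$\Coh(\Y_{M})\simeq\Coh(C)^{p}$$
for every $M$. On the other hand, an isomorphism $\Y_{M}\simeq\Y_{M'}$ identifies the two classes in
$H^{2}(C,\mu_{p})$ up to the finite group $Aut(C)\times Aut(\mu_{p})$. So the $\Y_{M}$ form uncountably
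many isomorphism classes. The step of our proof that fails here is proposition \ref{p4}.

\item Proposition \ref{p2} cannot be strengthened to an isomorphism $\Y_{0}\simeq\Y$. For $r\geq2$,
the trivial $\mu_{r}$-gerbe over $\mathbb{P}^{1}$ and the gerbe of $r$-th roots of $\OO(1)$ are not
isomorphic. The weight decomposition nevertheless gives a normalized equivalence between their
categories of coherent sheaves.

\item The word ``countably'' in theorem \ref{t1} cannot be replaced by ``finitely''. This already fails
for smooth projective rational threefolds \cite{les}.

\end{enumerate}

\end{document}
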